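# Convexity of tableau sets for type A Richardson varieties, parabolic Schröder numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a partition $\lambda$ and parabolic permutations $\sigma\le\pi$. Consider the semistandard tableaux of shape $\lambda$ whose left keys are at least the key of $\sigma$ and whose right keys are at most the key of $\pi$. When $\sigma$ is the identity, Proctor and Willis proved that this set is convex if and only if $\pi$ avoids the parabolic pattern 312, if and only if the set is an entire principal ideal.

We define 312-avoidance and 213-avoidance for pairs $(\sigma,\pi)$. The tableau set is an entire interval exactly when the pair avoids both patterns. The three-way equivalence of Proctor and Willis holds for every 213-avoiding pair. For the opposite Demazure sets, where $\pi$ is maximal, we characterize convexity for every shape by four patterns. The resulting counts generalize the large Schröder numbers. For arbitrary pairs, deciding convexity is coNP-complete, even for shapes with three columns.

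**MSC Codes.** 05E10, 05A05, 14M15, 52B20, 68Q17

## 1. Introduction

This paper extends the convexity theorem of Proctor and Willis [PW] from Schubert varieties to Richardson varieties, and it determines how far a theorem of that kind can go. The proofs use no geometry. Besides the standard description of keys, we quote only one NP-completeness result and one enumeration.

Fix $n\ge1$ and a partition $\lambda$ of $N$. Let $R\subseteq[n-1]$ be its set of column lengths. Each $R$-permutation $\pi$ has a key tableau $Y_\lambda(\pi)$, and each semistandard tableau $T$ has a left key $K_-(T)$ and a right key $K_+(T)$. For $\sigma\le\pi$, set $X:=Y_\lambda(\sigma)$ and $Y:=Y_\lambda(\pi)$. We study the set of *Richardson tableaux*
$$\mathcal D_\lambda(\sigma,\pi):=\{T: X\le K_-(T),\ K_+(T)\le Y\}\subseteq\mathbb Z^N .$$
It lies in the entrywise interval $[X,Y]$. When $\sigma$ is the identity it is the Demazure set of $\pi$. Corollary 7.2 of [PW] states that a Demazure set is convex if and only if $\pi$ is $R$-312-avoiding, if and only if the set is all of $[X,Y]$.

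Our first main result (Theorem 4.2) holds for all pairs and all shapes: $\mathcal D_\lambda(\sigma,\pi)=[X,Y]$ if and only if the pair avoids both 312 and 213, in the sense of Section 2. Our second main result (Corollary 5.2) is that the full three-way equivalence holds for every 213-avoiding pair. For these pairs, every failure of convexity can be seen by varying the value in a single box. The theorem of [PW] is the case in which $\sigma$ is the identity.

Once 213 is allowed, a convex set need not be an interval. Our third main result (Corollary 7.2) says exactly when the opposite Demazure set $\{T:X\le K_-(T)\}$ is convex, for every $\lambda$ and $\sigma$. The answer now depends on more than $R$. Suppose that each length $1,\dots,n-1$ occurs at least twice as a column length. Then the convex opposite Demazure sets are counted by a large Schröder number, while the convex Demazure sets are counted by a Catalan number.

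One would like a single pattern criterion for convexity that covers all pairs. Our fourth main result (Theorem 8.2) is that the general problem is coNP-complete. So no criterion that can be checked in polynomial time exists unless $\mathrm P=\mathrm{NP}$. We also show unconditionally that convexity cannot be tested on line segments, or on simplices of any bounded dimension.

Keys were introduced by Lascoux and Schützenberger [LS]. Richardson tableaux index standard monomial bases for Richardson varieties [LL]. The theorem of [PW] grew from work of Reiner and Shimozono [RS], Postnikov and Stanley [PS], and Willis [Wi1].

The closest two-sided result that we know is due to Bonala, Clarke, and Mohammadi [BCM]. For full flags they recursively defined a family of "compatible" pairs. They proved that for these pairs every tableau in the interval is standard. They also proved that these are exactly the pairs for which a certain restricted initial ideal contains no monomial. Theorem 4.2 therefore overlaps their work when $R=[n-1]$. It adds a non-recursive criterion that is necessary and sufficient for each individual shape and for every $R$. We know of no earlier work on convexity for opposite Demazure sets or for general Richardson sets.

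Sections 2 and 3 contain the definitions. Section 4 treats intervals, and Section 5 treats 213-avoiding pairs. The two halves of the opposite Demazure theorem occupy Sections 6 and 7. Section 8 proves the complexity result, and Section 9 gives the counts.

## 2. General definitions and patterns for pairs

We use interval notation in $\mathbb Z$, with $[t]:=[1,t]$. A finite subset of $\mathbb Z^N$ is *convex* if it contains every integral point of its convex hull. Equivalently, it is the set of integral solutions of finitely many linear inequalities, which is the definition in [PW].

A *column* is a set $C\subseteq[n]$. Its $i$th smallest element is $C(i)$, and $h_C(t):=|C\cap[t]|$ for $0\le t\le n$. Write $A\le C$ if $|A|\ge|C|$ and $A(i)\le C(i)$ for $i\le |C|$. This holds if and only if $h_A\ge h_C$. In particular, $A\supseteq C$ implies $A\le C$.

Fix $R\subseteq[n-1]$. An *$R$-permutation* is a permutation $\pi$ of $[n]$ whose descents lie in $R$. It is determined by the sets $\pi[q]:=\{\pi_1,\dots,\pi_q\}$ for $q\in R$. Write $\sigma\le\pi$ if $\sigma[q]\le\pi[q]$ for all $q\in R$, and call $(\sigma,\pi)$ a *pair* in that case. The least and greatest $R$-permutations are $\iota$ and $\omega$, with $\iota[q]=[q]$ and $\omega[q]=(n-q,n]$.

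The *slack* of a pair is
$$d_q(t):=h_{\sigma[q]}(t)-h_{\pi[q]}(t)\ge0 .$$
The pair is *312-containing* if there are consecutive elements $q<p$ of $R$ and values $b<c$ such that
$$b\in\pi[p]\setminus\pi[q],\qquad c\notin\pi[p],\qquad d_q(c)>0 .$$
It is *213-containing* if there are consecutive elements $q<p$ of $R$ and values $b<c$ such that
$$b\in\sigma[p]\setminus\sigma[q],\qquad c\in\sigma[q],\qquad d_p(c)>0 .$$
A pair that does not contain a pattern *avoids* it. For $n=3$ and $R=\{1,2\}$, 14 of the 19 pairs avoid both patterns.

In the first definition, $d_q(c)>0$ forces $\pi[q]$ to have an element $a>c$. So $a,b,c$ is an $R$-312 pattern of $\pi$ in the sense of [PW]. When $\sigma=\iota$, the existence of such an $a$ conversely gives $d_q(c)>0$. This yields the second claim below, and the other two are immediate.

**Fact 2.1.** *The pair $(\iota,\pi)$ avoids 213. It avoids 312 if and only if $\pi$ is $R$-312-avoiding. The pair $(\sigma,\omega)$ avoids 312.*

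## 3. Shapes, tableaux, left and right keys

Fix a partition $\lambda$ with column lengths $\zeta_1\ge\dots\ge\zeta_m$. Columns of length $n$ are constant and affect nothing below, so we assume $\zeta_1<n$. Set $R:=R_\lambda:=\{\zeta_1,\dots,\zeta_m\}$.

A *tableau* $T=(T_1|\cdots|T_m)$ is a sequence of columns $T_1\le\dots\le T_m$ with $|T_j|=\zeta_j$. Its coordinates in $\mathbb Z^N$ are the values $T_j(i)$, and tableaux are compared entrywise. A *key* is a tableau with $T_1\supseteq\dots\supseteq T_m$. The key $Y_\lambda(\pi)$ has the columns $\pi[\zeta_j]$.

Let $A\le C$ be columns. For $t=1,\dots,n$ in turn, write an opening bracket if $t\in A$, and then a closing bracket if $t\in C$. Every closing bracket is matched. Let $\Delta\subseteq A\setminus C$ be the set of values whose opening brackets are unmatched. Define
$$A\triangleleft C:=A\setminus\Delta,\qquad A\triangleright C:=C\cup\Delta .$$
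These columns have lengths $|C|$ and $|A|$. Since $h_\Delta(t)=\min_{s\ge t}\{h_A(s)-h_C(s)\}$, we have
$$\begin{aligned}h_{A\triangleleft C}(t)&=\max_{s\ge t}\{h_A(t)-h_A(s)+h_C(s)\},\\ h_{A\triangleright C}(t)&=\min_{s\ge t}\{h_C(t)+h_A(s)-h_C(s)\}.\end{aligned}\tag{3.1}$$
The following statements can be read from the brackets or from (3.1).

**Fact 3.1.** *Let $A\le C$.*

(i) *We have $A\triangleleft C\le C$ and $A\le A\triangleright C$.*

(ii) *If $C\subseteq A$, then $A\triangleleft C=C$ and $A\triangleright C=A$.*

(iii) *For fixed lengths, $A\triangleleft C$ weakly increases with $C$, and $A\triangleright C$ weakly increases with $A$.*

(iv) *With bars denoting complements in $[n]$, we have $\overline{A\triangleleft C}=\bar C\triangleright\bar A$.*

(v) *Suppose $[n]$ is cut into intervals $I$, with $A\cap I\le C\cap I$ for each $I$. Then both operations can be computed separately on each interval.*

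The columns $A\triangleleft C$ and $A\triangleright C$ are the result of exchanging the two column lengths by jeu de taquin. So the usual keys [LS], [Fu1, Appendix A.5] are given by
$$K_-(T)_j=T_1\triangleleft(\cdots\triangleleft(T_{j-1}\triangleleft T_j)),\qquad K_+(T)_j=((T_j\triangleright T_{j+1})\triangleright\cdots)\triangleright T_m .$$
The reader may take these formulas as definitions. For other descriptions see [Wi2] and [KRV].

By Fact 3.1 we have $K_-(T)\le T\le K_+(T)$, with equalities when $T$ is a key. From now on $X:=Y_\lambda(\sigma)$ and $Y:=Y_\lambda(\pi)$. Thus
$$X,Y\in\mathcal D_\lambda(\sigma,\pi)\subseteq[X,Y].$$
The interval $[X,Y]$ is convex.

As in [Av], complementation exchanges the two keys. The map $T\mapsto T^*:=(\bar T_m|\cdots|\bar T_1)$ reverses order, and $K_-(T)^*=K_+(T^*)$ by Fact 3.1(iv). The keys $Y^*\le X^*$ define a pair for $\{n-q:q\in R\}$, whose slack at $n-q$ is $d_q$. That pair contains 312 if and only if $(\sigma,\pi)$ contains 213. Complementation is not affine in our coordinates, and it does not preserve convexity.

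## 4. Richardson tableau sets that are intervals

We determine when each of the two key conditions holds automatically on $[X,Y]$.

**Proposition 4.1.** (i) *The pair $(\sigma,\pi)$ avoids 312 if and only if $K_+(T)\le Y$ for all $T\in[X,Y]$.*

(ii) *It avoids 213 if and only if $X\le K_-(T)$ for all $T\in[X,Y]$.*

*Proof.* Part (ii) follows from Part (i) by complementation.

Suppose the pair avoids 312. Let $q\le p$ lie in $R$. Let $A\le C$ have lengths $p$ and $q$, with $A\le\pi[p]$ and $\sigma[q]\le C\le\pi[q]$. We claim that $A\triangleright C\le\pi[p]$. Repeated use of this claim gives $K_+(T)\le Y$ for $T\in[X,Y]$.

If the claim fails, then (3.1) gives $t\le s$ with
$$h_C(t)+h_A(s)-h_C(s)<h_{\pi[p]}(t).$$
Set $f:=h_{\pi[p]}-h_C$. From $h_A\ge h_C$ we get $f(t)>0$. From $h_A\ge h_{\pi[p]}$ we get $f(s)<f(t)$. Let $c>t$ be least with $f(c)<f(t)$. Then $c\in C\setminus\pi[p]$ and $f(c)\ge0$. Hence
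$$h_{\pi[q]}(c)=h_{\pi[q]}(c-1)\le h_C(c-1)<h_C(c)\le\min\{h_{\sigma[q]}(c),\,h_{\pi[p]}(c)\}.$$
So $d_q(c)>0$, and there is a least $p'\in R\cap(q,p]$ with $h_{\pi[p']}(c)>h_{\pi[q]}(c)$. Let $q'$ be its predecessor in $R$. Then $c\notin\pi[p']$, and $\pi[p']\setminus\pi[q']$ has an element less than $c$. Also $h_{\pi[q']}(c)=h_{\pi[q]}(c)$, so $d_{q'}(c)\ge d_q(c)>0$. This contradicts 312-avoidance.

Conversely, let $q,p,b,c$ show that the pair contains 312. Let $j$ index the last column of length $p$, and set $i:=h_{\pi[q]}(c)+1$. Then
$$Y_j(i)<c,\qquad X_{j+1}(i)\le c<Y_{j+1}(i),$$
and the values above row $i$ in $Y_{j+1}$ are less than $c$. So changing $Y_{j+1}(i)$ to $c$ produces a tableau $T\in[X,Y]$. The column $Y_j\triangleright T_{j+1}$ is at least $Y_j$, and it contains $c\notin Y_j$. Therefore $K_+(T)_j\ge Y_j\triangleright T_{j+1}>Y_j$. ∎

**Theorem 4.2.** *For every shape $\lambda$ and every pair $(\sigma,\pi)$, one has $\mathcal D_\lambda(\sigma,\pi)=[X,Y]$ if and only if the pair avoids both 312 and 213.*

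*Proof.* Combine the two parts of Proposition 4.1. ∎

## 5. Convexity for 213-avoiding pairs

In the absence of 213, we show that a 312 pattern produces a gap in the tableau set along a coordinate line.

**Theorem 5.1.** *Suppose $(\sigma,\pi)$ avoids 213 and contains 312. Then there are tableaux $T^-<T<T^+$, which agree outside one box, such that $T^\pm\in\mathcal D_\lambda(\sigma,\pi)$ and $T\notin\mathcal D_\lambda(\sigma,\pi)$.*

*Proof.* Take $q,p,b,c$ as in the definition of 312-containing, with $b$ as large as possible for these $q,p,c$. We first show that $d_q>0$ on $[b,c]$.

Otherwise, let $u\in[b,c)$ be greatest with $d_q(u)=0$. Then $u+1\in\sigma[q]\setminus\pi[q]$. The choices of $b$ and $c$ give $u+1\notin\pi[p]$. So $d_p(u+1)=d_p(u)+1>0$. Moreover
$$h_{\sigma[p]}(u)\ge h_{\pi[p]}(u)>h_{\pi[q]}(u)=h_{\sigma[q]}(u).$$
Thus $\sigma[p]\setminus\sigma[q]$ has an element less than $u+1$. The pair then contains 213, a contradiction.

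Let $j$ and $i$ be as in the last paragraph of the proof of Proposition 4.1. Set $a:=\pi[q](i)$, which is the least element of $\pi[q]$ above $c$. Then $d_q>0$ on all of $[b,a)$. Hence the column
$$C:=(\pi[q]\setminus\{a\})\cup\{b\}\subseteq\pi[p]$$
satisfies $\sigma[q]\le C\le\pi[q]$. Set $b':=C(i)$, so that $b\le b'<c$.

For $v\in[b',a]$, form $C^v$ from $C$ by replacing $b'$ with $v$. Then $C\le C^v\le\pi[q]$. Replacing $Y_{j+1}$ by $C^v$ in $Y$ gives a tableau $T^v\in[X,Y]$. By Proposition 4.1(ii), each $T^v$ satisfies the left key condition.

Let $v\in\{b',a\}$. Then $C^v\subseteq Y_j$. Fact 3.1(ii) gives $K_+(T^v)_l=Y_l$ for $l\ne j+1$, and Fact 3.1(iii) gives $K_+(T^v)_{j+1}\le Y_{j+1}$. So $T^{b'}$ and $T^a$ lie in $\mathcal D_\lambda(\sigma,\pi)$. But $c\in C^c\setminus Y_j$, and so $K_+(T^c)_j>Y_j$ as before. ∎

**Corollary 5.2.** *Let $(\sigma,\pi)$ avoid 213. Then $\mathcal D_\lambda(\sigma,\pi)$ is convex if and only if the pair avoids 312, if and only if $\mathcal D_\lambda(\sigma,\pi)=[X,Y]$.*

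By Fact 2.1, the case $\sigma=\iota$ is the theorem of [PW]. The hypothesis cannot be dropped. For $n=3$ and $\lambda=(2,1)$, the set $\mathcal D_\lambda(213,231)=\{(12|2),(23|2)\}$ is convex, but it omits the tableau $(13|2)$ of its interval.

## 6. Sufficient condition for opposite Demazure convexity

Now take $\pi=\omega$, and write
$$\mathcal O_\lambda(\sigma):=\mathcal D_\lambda(\sigma,\omega)=\{T:X\le K_-(T)\}.$$
We list four patterns and show that this set is convex when $X$ avoids them.

Set $X_0:=[n]$. For $2\le l\le m$, define a word $w^l$ of length $n$: its $v$th letter is the number of columns among $X_{l-2},X_{l-1},X_l$ that contain $v$. A star $*$ will stand for a letter that is 0 or 1. Call $X$ *admissible* if no $w^l$ has a subword of any of these forms:

- (P1) $2\,3\,0\,0$;
- (P2) $2\,3\,{*}\,{*}\,{*}$, where at least one star is 0;
- (P3) $2\,\underline{{*}\,3}\,{*}\,{*}$;
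- (P4) $2\,2\,3\,{*}\,{*}\,{*}$.

The two underlined letters must be adjacent in $w^l$. No other adjacency is required.

A *hole* of a column $C$ is an element of $[n]\setminus C$. The number of holes greater than $t$ is
$$e_C(t):=n-t-|C|+h_C(t).\tag{6.1}$$
For columns of equal length, $C\le C'$ if and only if $e_C\ge e_{C'}$.

An *$(l,t)$-ladder* of length $k$ in $T$ consists of values $t<\eta_1<\dots<\eta_k$ and indices $1\le j_1\le\dots\le j_k\le l$ such that $\eta_i$ is a hole of $T_{j_i}$. These holes are its *rungs*. By (3.1),
$$e_{A\triangleleft C}(t)=\max_{s\ge t}\{e_A(t)-e_A(s)+e_C(s)\}.$$
Iterating this gives a Greene-type description of the left key.

**Fact 6.1.** *The greatest length of an $(l,t)$-ladder in $T$ is $e_{K_-(T)_l}(t)$. Hence $T\in\mathcal O_\lambda(\sigma)$ if and only if, for all $l$ and $t$, no $(l,t)$-ladder is longer than $e_{X_l}(t)$.*

The next lemma transfers information about holes from an average to the tableaux being averaged.

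**Lemma 6.2.** *Let the tableau $T$ be a convex combination, with positive weights, of the tableaux $U$ in a set $\mathcal U$.*

(a) *If $e_{T_j}(s)\ge i$, then $e_{U_j}(s)\ge i$ for some $U$. The same holds with $\le$ in place of $\ge$.*

(b) *If $e_{T_j}(s)=0$, then $e_{U_j}(s)=0$ for every $U$.*

(c) *If $e_{T_j}(s)\ge i$, and $e_{U_j}(s-1)\le i$ for every $U$, then $e_{U_j}(s)\ge i$ for every $U$.*

*Proof.* Set $z:=\zeta_j-n+s+i$. For a column $C$ of length $\zeta_j$, equation (6.1) gives
$$e_C(s)\ge i\iff C(z)\le s,\qquad e_C(s-1)\le i\iff C(z)\ge s.$$
(If $z\notin[\zeta_j]$, the conditions on $e_C$ do not depend on $C$.) Parts (a) and (c) follow by averaging. For $s<n$, the equation $e_C(s)=0$ says that the value in row $\zeta_j-n+s+1$ is $s+1$. That is the largest value possible in this row, which gives (b). ∎

**Theorem 6.3.** *If $X$ is admissible, then $\mathcal O_\lambda(\sigma)$ is convex.*

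*Proof.* Let the integral point $T$ be a convex combination, with positive weights, of a set $\mathcal U\subseteq\mathcal O_\lambda(\sigma)$. Then $T$ is a tableau and $T\ge X$. Suppose $T\notin\mathcal O_\lambda(\sigma)$. Let $l$ be least with $K:=K_-(T)_l\not\ge X_l$. Then $l\ge2$.

The function $h_K-h_{X_l}$ vanishes at $0$ and $n$, and it is positive at some $t$. It remains positive if we increase $t$ while $t+1\notin X_l$, and then decrease $t$ while $t\in X_l$. So we may assume that $1\le t<n$, $t\notin X_l$, and $t+1\in X_l$. (Compare Fulton's essential set [Fu2].)

Write $A:=T_{l-1}$ and $C:=T_l$, with lengths $p$ and $q$. Set
$$k:=e_{X_l}(t),\qquad k_1:=e_{X_{l-1}}(t),\qquad k_2:=e_{X_{l-2}}(t).$$
The word $w^l$ has a 3 in position $t+1$. After that position it has $k_1$ stars, of which $k_2$ are 0. Let $\beta$ be the number of 2's before that position. Then $k=k_1+p-q-\beta$.

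Choose an $(l,t)$-ladder of length $k+1$ in $T$. We will find one in some $U\in\mathcal U$, which contradicts Fact 6.1.

Let $r$ be the number of rungs in columns before $l$. Since $e_C(t)\le k$, we have $r\ge1$. Set $s:=\eta_r$, so that $e_C(s)\ge k+1-r$. The first $r$ rungs, followed by the holes of $A$ above $s$, form an $(l-1,t)$-ladder. The minimality of $l$ and (6.1) give
$$k_1\ \ge\ r+e_A(s)\ \ge\ k_1+1-\beta+h_A(s)-h_C(s).\tag{6.2}$$
In particular $\beta\ge1$ and $r\le k_1$. Admissibility now has these consequences:

- If $k_1\ge2$, then $k_2\le1$ by (P1), and $w^l_t=2$ by (P3).
- If $k_1\ge3$, then $k_2=0$ by (P2), and $\beta=1$ by (P4).

Suppose $k_1\ge2$ and $j<l$. Then $t\in X_j$, so every $U$ has $e_{U_j}(t-1)\le e_{X_j}(t-1)=e_{X_j}(t)$. Lemma 6.2(c) gives:

$(\dagger)$ If $k_1\ge2$, $j<l$, and $e_{T_j}(t)=e_{X_j}(t)$, then $e_{U_j}(t)=e_{X_j}(t)$ for every $U$.

*Case 1: $k_1\ge3$.* Since $k_2=0$, the first $r$ rungs lie in $A$. Since $\beta=1$, equality holds throughout (6.2). Thus $e_A(t)=k_1$ and $h_A(s)=h_C(s)=:i$. By $(\dagger)$, every $U$ has $e_{U_{l-1}}(t)=k_1$.

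We have $1\le h_{X_{l-1}}(t)=h_A(t)\le i\le q<p$, and $C(i)\le s<A(i+1)$. By averaging, some $U$ has $s':=U_l(i)<U_{l-1}(i+1)$. Here $s'\ge X_{l-1}(i)\ge t$, and $h_{U_{l-1}}(s')=h_{U_l}(s')=i$. Take the holes of $U_{l-1}$ in $(t,s']$, followed by the holes of $U_l$ above $s'$. By (6.1), this ladder has length $k_1+p-q=k+1$.

*Case 2: $k_1\le2$ and $r=1$.* We have $e_C(s)\ge k$, and every $U$ has $e_{U_l}(s-1)\le e_{U_l}(t)\le k$. By Lemma 6.2(c), every $U$ has $e_{U_l}(s)\ge k$. Let the first rung lie in column $j$. It suffices to find a $U$ for which $U_j$ has a hole in $(t,s]$.

If $e_{T_j}(s)=0$, then every $U$ has $e_{U_j}(s)=0$ by Lemma 6.2(b). Some $U$ has $e_{U_j}(t)\ge1$ by Lemma 6.2(a), as required.

Otherwise $e_{T_j}(s)=1$ and $e_{T_j}(t)=e_{X_j}(t)=k_1=2$. Then every $U$ has $e_{U_j}(t)=2$ by $(\dagger)$. Some $U$ has $e_{U_j}(s)\le1$ by Lemma 6.2(a), as required.

*Case 3: $k_1=r=2$.* By (6.2) we have $e_A(s)=0$, so every $U$ has $e_{U_{l-1}}(s)=0$. Since $k_2\le1$ and $l$ is minimal, the second rung lies in $A$.

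Suppose the first rung also lies in $A$. By $(\dagger)$, every $U_{l-1}$ then has two holes in $(t,s]$. By Lemma 6.2(a), some $U$ has $e_{U_l}(s)\ge k-1$. This gives the ladder.

Otherwise the first rung $\eta$ lies in a column $j\le l-2$. Then $e_{T_j}(t)=e_{X_j}(t)=1$ and $e_{T_j}(\eta)=0$. By $(\dagger)$ and Lemma 6.2(b), every $U_j$ has a hole in $(t,\eta]$. Since $U\in\mathcal O_\lambda(\sigma)$, this forces
$$e_{U_l}(s-1)\le e_{U_l}(\eta)\le k-1 .$$
Lemma 6.2(c) now gives $e_{U_l}(s)\ge k-1$ for every $U$. By Lemma 6.2(a), some $U$ has $e_{U_{l-1}}(\eta)\ge1$, and that hole lies in $(\eta,s]$. This $U$ has a ladder of length $1+1+(k-1)$. ∎

## 7. Necessary condition for opposite Demazure convexity

From each of the four patterns we construct two members of $\mathcal O_\lambda(\sigma)$ whose midpoint is a tableau outside that set.

**Theorem 7.1.** *If $\mathcal O_\lambda(\sigma)$ is convex, then $X$ is admissible.*

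*Proof.* Suppose $w^l$ contains one of the patterns. We first reduce to three columns.

Let $V=(Z|A|C)$ be a tableau with the same column lengths as $(X_{l-2}|X_{l-1}|X_l)$. Call it *good* if $K_-(V)\ge(X_{l-2}|X_{l-1}|X_l)$. Extend it to $\widehat V$ by placing $X_1,\dots,X_{l-3}$ on its left and the columns $(n-\zeta_j,n]$ for $j>l$ on its right. When $l=2$, the column $Z=[n]$ is omitted.

If $V$ is good, then $\widehat V\in\mathcal O_\lambda(\sigma)$. For the columns $j\le l$ of the left key, this follows from Fact 3.1(ii) and (iii). For $j>l$, a $(j,t)$-ladder either lies in the first $l$ columns or ends at a value at most $n-\zeta_j$. Its length is accordingly at most $e_{X_l}(t)$ or $n-\zeta_j-t$. Both numbers are at most $e_{X_j}(t)$.

Also, $K_-(\widehat V)_l\le K_-(V)_3$ by Fact 3.1(i). So it suffices to find good tableaux $V^\pm$ whose midpoint $V$ is integral and has $K_-(V)_3\not\ge X_l$.

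Each rearrangement of $w^l$ encodes a three-column key. A *raise* exchanges two letters when the larger one is on the left. It increases the key. In particular, sorting a block of letters into increasing order is a sequence of raises. We now choose $t$ and apply raises that preserve the number of 3's in the first $t$ positions.

- For (P1) and (P2), let $t+1$ be the position of the first 3 after the pattern's 2. Sort the letters after position $t+1$. If the letter in position $t$ is a star, exchange it with the last 2 before it. This produces a block $2\,3\,0\,0$ or $2\,3\,0\,{*}\,{*}$ that begins in position $t$. For (P2), raise this block to $2\,0\,3\,{*}\,{*}$.
- For (P3), let $t$ be the position of the underlined star. Sort the letters after position $t+1$. Also sort the letters from the last 2 before position $t$ through position $t-1$. This produces a block $2\,3^g\,{*}\,3\,{*}\,{*}$ with $g\ge0$, whose first star is in position $t$.
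- For (P4), let $t+1$ be the position of the first 3 after the pattern's second 2. If position $t$ holds a 2, exchange it with a star after position $t+1$. Now (P3) occurs with its underlined star in position $t$, and we proceed as above.

Let $X'=(Z'|A'|C')$ be the resulting key. Then $X'\ge(X_{l-2}|X_{l-1}|X_l)$ and $h_{C'}(t)=h_{X_l}(t)$. Our tableaux will agree with $X'$ on all values outside the block. By Fact 3.1(v), their left keys can be computed inside the block. We renumber its positions $1,2,\dots$ and display only these values.

*The block $2\,3\,0\,0$.* Here $X'=(12|12|2)$, and $t$ is position 1. Take
$$V^-=(12|24|2),\qquad V=(13|24|3),\qquad V^+=(14|24|4).$$
The left keys of $V^-$ and $V^+$ are $(12|12|2)$ and $(14|14|4)$. So both are good. But $K_-(V)_3=\{1\}$ has more elements in $[t]$ than $C'$ has. Hence $K_-(V)_3\not\ge X_l$.

*The block $2\,3^g\,{*}\,3\,{*}\,{*}$.* Here $A'=[1,g+1]\cup\{g+3\}$ and $C'=[2,g+1]\cup\{g+3\}$. Give all three tableaux the first column $Z'$ and the third column $C:=[3,g+3]$. Give them the middle columns
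$$A^-:=A',\qquad A:=[2,g+2]\cup\{g+4\},\qquad A^+:=[3,g+3]\cup\{g+5\}.$$
Then $A$ is the midpoint of $A^-$ and $A^+$. Matching brackets gives
$$A^-\triangleleft C=C',\qquad A\triangleleft C=[2,g+2],\qquad A^+\triangleleft C=C\ge C' .$$
By Fact 3.1(ii) and (iii), the tableaux $V^\pm$ are good.

For (P3) and (P4), $t$ is position $g+2$. So $A\triangleleft C$ has more elements in $[t]$ than $C'$ has, and hence so does $K_-(V)_3$.

For (P2), we have $g=0$ and $t$ is position 1. The column $Z'$ contains 1 but not 2. So $K_-(V)_3=Z'\triangleleft\{2\}=\{1\}$, which again has too many elements in $[t]$. ∎

**Corollary 7.2.** *For every $\lambda$ and every $R_\lambda$-permutation $\sigma$, the set $\mathcal O_\lambda(\sigma)$ is convex if and only if $Y_\lambda(\sigma)$ is admissible.*

For example, take $n=4$ and $\sigma=(2;1;3,4)$. For $\lambda=(2,1)$ the only word is $2311$, and the set is convex. For $\lambda=(3,2)$ we have $w^3=2300$, and the set is not convex. These two shapes have the same $R_\lambda$.

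## 8. Complexity of convexity for general pairs

We construct pairs for three-column shapes whose convexity is governed by systems of congruences.

Fix $H\ge1$ and set $\Omega:=[1,H]\cup(n-H,n]$. Let $I_1<\dots<I_M$ be disjoint nonempty intervals in $(H,n-H]$, with $M\ge1$ and $M+2H<n$. We call them *slots*. A *transversal* consists of one element from each slot. Let $S^-$ and $S^+$ be the least and greatest transversals. Define keys
$$X:=(\Omega\cup S^-\mid[1,H]\cup S^-\mid S^-),\qquad Y:=(\Omega\cup S^+\mid(n-H,n]\cup S^+\mid S^+).$$
Let $\mathcal D$ be the Richardson tableau set for $X\le Y$.

**Lemma 8.1.** *The set $\mathcal D$ consists of the tableaux $(\Omega\cup S\mid E\cup S'\mid S'')$, where $S\le S'\le S''$ are transversals and $E$ is an $H$-element subset of $\Omega$.*

*Proof.* By Fact 3.1(v), such a tableau has left key $(\Omega\cup S\mid E\cup S\mid S)$ and right key $(\Omega\cup S''\mid E\cup S''\mid S'')$. So it lies in $\mathcal D$.

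Conversely, let $(A|B|C)\in\mathcal D$. The columns between $X_3$ and $Y_3$ are the transversals. The columns between $X_1$ and $Y_1$ are their unions with $\Omega$. So $A=\Omega\cup S$ and $C=S''$.

Since $A\le A\triangleright B\le Y_1$, we have $A\triangleright B=\Omega\cup S'$ with $S'\ge S$. Since $X_3\le B\triangleleft C\le C$, the column $B\triangleleft C$ is a transversal that is at most $S''$. Finally, $B\triangleleft C\subseteq B\subseteq\Omega\cup S'$. So this transversal is $S'$, and $B$ has the stated form. ∎

Arithmetic appears already when $H=1$ and the slots are singletons $v_1<\dots<v_M$. Then $\mathcal D=\{X,Y\}$, and this set is convex if and only if
$$\gcd(v_1-1,\ v_2-v_1,\ \dots,\ n-v_M)=1 .$$

In general, call $k:=|E\cap(n-H,n]|\in[0,H]$ the *shift* of a member of $\mathcal D$. For shift $k$, row $i$ of the middle column lies in the slot $I_{i-H+k}$ whenever that slot exists. Let $\mathcal D^k$ be the set of members with shift $k$. It is convex, since it is defined by an interval for each value, strictness in columns, and the inequalities $S\le S'\le S''$.

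**Theorem 8.2.** *Given $\sigma$, $\pi$, and the list of column lengths of $\lambda$, it is coNP-complete to decide whether $\mathcal D_\lambda(\sigma,\pi)$ is convex. This remains true for shapes with three columns.*

*Proof.* By Carathéodory's theorem, non-convexity is certified by an integral point outside the set together with at most $N+1$ members whose hull contains it. The certificate can be checked by computing keys and by linear programming. So the problem lies in coNP.

We reduce from Exact Cover by 3-Sets, which is NP-complete [GJ, Problem SP2]. The input consists of 3-element subsets $F_1,\dots,F_{H-1}$ of $[3u]$. The question is whether some of them partition $[3u]$. Set $p:=u+2$.

*The construction.* A *wide* slot has $p$ elements. A *run* for a strictly increasing integer vector $(v_0,v_1,\dots)$ is a sequence of successive singleton slots $\{z+v_0\},\{z+v_1\},\dots$, for some offset $z$. Let $\epsilon_k$ denote the $k$th unit vector. We use the following runs.

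- *Short runs*, with $H$ slots: one for each vector $(2k+f_k)_{0\le k<H}$, where $f$ is zero or a unit vector.
- *Long runs*, with $H+1$ slots: one for each vector $(2pk+f_k)_{0\le k\le H}$, where $f$ is one of
$$0,\qquad p\,\epsilon_k\ \ (0\le k\le H),\qquad\epsilon_H-\epsilon_0,\qquad\sum_{k:\,x\in F_k}\epsilon_k-\epsilon_0\ \ (x\in[3u]).$$

All of these vectors are strictly increasing. Place the runs one after another. Put $H$ wide slots before the first run, between any two successive runs, and after the last run. The offsets can be chosen so that $n$ is polynomial in $H$ and $u$. We claim that $\mathcal D$ fails to be convex if and only if an exact cover exists.

*Non-convexity gives a cover.* Write an integral point $T\notin\mathcal D$ as a convex combination of members of $\mathcal D$. Let $\mu_k$ be the total weight given to shift $k$. Since each $\mathcal D^k$ is convex, $\mu$ is not concentrated on one shift.

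Suppose $\mu_H=0$. If a short run begins at the slot $I_s$, then
$$T_2(H+s)=z+\sum_{k<H}\mu_k(2k+f_k).$$
Comparing the runs for $f=\epsilon_k$ and $f=0$ shows that every $\mu_k$ is an integer. This is impossible. If $\mu_0=0$, the same argument applies to the rows $H+s-1$. Hence $\mu_0,\mu_H>0$.

The long runs show in the same way that $\sum_k\mu_kf_k\in\mathbb Z$ for each $f$ in their list. Thus each $p\mu_k$ is an integer. The numbers
$$\mu_H-\mu_0\qquad\text{and}\qquad\sum_{k:\,x\in F_k}\mu_k-\mu_0$$
are integers of absolute value less than 1, so they vanish. Summing over $x$ gives $\mu_1+\dots+\mu_{H-1}=u\mu_0$. Therefore $1=(u+2)\mu_0$, that is, $p\mu_0=1$.

It follows that each $x$ lies in exactly one $F_k$ with $\mu_k>0$. These sets form an exact cover. Note that $\mu$ is supported on exactly $p$ shifts.

*A cover gives non-convexity.* Let $G$ consist of $0$, $H$, and the indices of the sets in an exact cover. Then $|G|=p$. For $k\in G$, choose $U^k\in\mathcal D^k$ with first column $X_1$ and third column $Y_3$. By Lemma 8.1, the values of its middle column within the slots can be chosen freely and independently. We arrange for each row $i$ of the middle columns to have sum divisible by $p$.

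In row $i$, the tableau $U^0$ uses the slot $I_{i-H}$, and $U^H$ uses the slot $I_i$. If either of these exists and is wide, we adjust that one value to make the sum divisible by $p$. This covers all rows with $i\le H$ or $i>M$.

In every other row, $I_{i-H}$ and $I_i$ are both singletons. Different runs are separated by $H$ wide slots, so these two slots are the ends of one long run. The row sum is then
$$pz+\sum_{k\in G}(2pk+f_k).$$
It is divisible by $p$, because $\sum_{k\in G}f_k\in\{0,p\}$ for every $f$ in the list.

So the average $T$ of the $U^k$ is integral. Consider the rows belonging to the long runs for $f=p\epsilon_0$ and $f=0$. After the offsets are subtracted, the values in these two rows differ by $0$ or $p$ in every member of $\mathcal D$. In $T$ they differ by $1$. Hence $T\notin\mathcal D$. ∎

In Sections 5 and 7, as in [PW], every failure of convexity was found on a line segment. Applying the construction above to an instance that has an exact cover gives the following statement, which needs no complexity assumption.

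**Corollary 8.3.** *For every $p\ge3$ there is a non-convex Richardson tableau set, for a shape with three columns, that contains every integral point in the convex hull of any $p-1$ of its members.*

We have not determined the complexity of the problem for two-column shapes, or for 312-avoiding pairs with $\pi\ne\omega$.

## 9. Parabolic Schröder counts

Call an $R$-permutation $\sigma$ *$R$-Schröder* if there do not exist consecutive elements $q<p$ of $R$ and values $b<c<d<d'$ with
$$c\in\sigma[q],\qquad b\in\sigma[p]\setminus\sigma[q],\qquad d,d'\notin\sigma[p].$$
Define the *parabolic Schröder number* $s_n^R$ to be the number of these permutations. Call a shape *thick* if each of its column lengths, except possibly the smallest, occurs at least twice.

**Theorem 9.1.** *For an $R$-permutation $\sigma$, the following are equivalent:*

(i) *$\sigma$ is $R$-Schröder.*

(ii) *$\mathcal O_\lambda(\sigma)$ is convex for every $\lambda$ with $R_\lambda=R$.*

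(iii) *$\mathcal O_\lambda(\sigma)$ is convex for some thick $\lambda$ with $R_\lambda=R$.*

*Hence a thick shape with $R_\lambda=R$ has exactly $s_n^R$ convex opposite Demazure sets.*

*Proof.* Condition (i) says that no $w^l$ has a subword $2\,3\,{*}\,{*}$. Each of (P1)–(P4) has such a subword. So (i) implies (ii) by Theorem 6.3, and (ii) clearly implies (iii).

If $\lambda$ is thick and $w^l$ contains a 2, then $X_{l-2}=X_{l-1}$. In that case every star in $w^l$ is 0, and a subword $2\,3\,{*}\,{*}$ is an occurrence of (P1). So (iii) implies (i) by Theorem 7.1.

Distinct $\sigma$ give distinct sets, since $Y_\lambda(\sigma)$ is the least element of $\mathcal O_\lambda(\sigma)$. ∎

For $R=[n-1]$, being $R$-Schröder means avoiding the classical patterns 2134 and 2143. Reversing and complementing turns these into 1243 and 2143. The permutations of $[n]$ that avoid the latter two patterns are counted by the large Schröder numbers [Kr], [EM]. Their diagrams were studied in [Re].

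By Theorem 4.2, the set $\mathcal O_\lambda(\sigma)$ is an interval exactly when $(\sigma,\omega)$ avoids 213. For $R=[n-1]$ this means that $\sigma$ avoids the classical pattern 213.

**Corollary 9.2.** *Let $\lambda$ be thick with $R_\lambda=[n-1]$. For $n=1,2,3,\dots$, the numbers of convex opposite Demazure sets of shape $\lambda$ are the large Schröder numbers $1,2,6,22,90,394,\dots$. The numbers of these sets that are intervals are the Catalan numbers $1,2,5,14,42,132,\dots$.*
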